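\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Critical force of small-world spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the asymptotic critical force of a random small-world spring network pulled at its ends. A chain of $N$ nodes has unbreakable bonds of constant $k$. With probability $p$, two nodes are joined by a shortcut of constant $k'$. Shortcuts tear at extension $\delta_c$, the most extended one first. Ramezanpour and Vaez Allaei proposed that the critical force is fixed by the average number of shortcuts per node, $F_c=k\delta_c h(pN)$. We prove that it is fixed by the largest number. For any fixed $0<k'\le k$, and $pN$ between a positive constant and $\ln^2N$, we find $F_c\sim k'\delta_cD$, where $D\ln(D/pN)-D+pN=\ln N$. Across this force the chemical end-to-end distance (CEED) rises from $o(N)$ to $N-o(N)$. At fixed $pN$ the critical force diverges as $\ln N/\ln\ln N$, so no function $h$ exists. We also obtain the growth exponent of CEED at every smaller force. At fixed $pN$, CEED equals $N^{F/F_c+o(1)}$. The reason is that the network tears along two fronts, which are arrested by rare hubs.
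\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A chain with random long range bonds is one of the basic small-world networks \cite{ws,nw}. When the bonds are springs, it is also a simple model of a cross-linked polymer. Ramezanpour and Vaez Allaei \cite{rv} pulled such a network at its ends and allowed the shortcuts to tear. They observed an abrupt change of the chemical end-to-end distance (CEED) at a critical force $F_c$. For $k'=k$ they proposed
\begin{equation}\label{old}
F_c=k\delta_c\,h(pN),
\end{equation}
on the basis of a scaling argument and of simulations with $N=50$ and $100$.

Related studies have treated the resistance of small-world networks \cite{kor} and the redistribution of current after one failure \cite{lb}. Others have simulated fiber bundles on these networks \cite{kim,pal}, or the unfolding of cross-linked Gaussian chains \cite{emr}. Rigorous results on expansion and mixing are available for the intact graph \cite{dur,al}. We know of no work which goes beyond Eq.~(\ref{old}) for this tearing process. The difficulty is that a number of shortcuts of order $pN^2$ is removed, in an order which depends on the whole network.

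Here we follow the process until all but an arbitrarily small fraction of the chain is unfolded. We prove that the damage stays at two fronts, apart from a sparse set near short cycles. A front stops when it meets a node with enough well supported shortcuts. This gives $F_c$ with its exact prefactor, and the exponent of CEED below $F_c$. The arrest of a front by rare regions is familiar from the unzipping of DNA \cite{ln}, and a logarithmic strengthening has been reported for cracks in diluted elastic networks \cite{smk}. In the present model the existence of the fronts must itself be derived.

Section \ref{s2} fixes the notation. In section \ref{s3} we treat a hierarchical network, which serves as a building block. Section \ref{s4} states and proves the result for random small-world networks, and section \ref{s5} summarizes it.

\section{General definitions}\label{s2}

The nodes are $1,\dots,N$. Consecutive nodes are joined by unbreakable \emph{bonds} of constant $k$. Every other pair is joined, independently with probability $p$, by a \emph{shortcut} of constant $k'$. We use units with $k=\delta_c=1$ and write
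\[
\kappa=k'/k,\qquad c=pN,\qquad \lambda=\ln N .
\]

Let $u_x$ be the displacement of node $x$ under a unit force, measured in the direction in which node $1$ is pulled. A spring $e=(x,y)$ of constant $k_e$ carries the tension $k_e(u_x-u_y)$ from $x$ to $y$. Tension is conserved at every node except the ends, like an electric current. Under the force $F$ the extension of $e$ is $F|u_x-u_y|$.

A shortcut tears when its extension exceeds $1$. Reference \cite{rv} does not specify the order of events inside an avalanche. We use the standard rule of fuse models \cite{arh}: the most extended shortcut is removed, and the network relaxes before the next removal. Ties may be broken in any way. The sequence of states is then independent of $F$. A state whose largest shortcut tension under unit force is $t$ has \emph{strength} $\sigma=\kappa/t$. At force $F$ the network rests in the first state with $\sigma\ge F$. The CEED $R(F)$ is the graph distance from $1$ to $N$ in that state, and it is nondecreasing in $F$. We define $F_c$ as the force at which $R$ reaches $N/2$.

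A node $x$ is a \emph{hinge} if no surviving shortcut $(y,z)$ has $y<x<z$. The hinges divide the chain into \emph{segments}, each of which transmits the full force. The longest segment $[a,b]$ is the \emph{core}, and $t^*$ is the largest shortcut tension in it. Inside the core $u$ is largest at $a$ and smallest at $b$. For functions on the core we put
\[
\E(g,u)=\sum_e k_e\,\nabla_eg\,\nabla_eu,\qquad \E(g)=\E(g,g).
\]
Force balance gives $\E(g,u)=g_a-g_b$. If $g$ is a nondecreasing function of $u$ with slope at most one, then on every spring
\begin{equation}\label{trunc}
(\nabla_eg)^2\le\nabla_eg\,\nabla_eu .
\end{equation}

Let $n_w$ be the number of shortcuts of the intact network with an end among $a,\dots,a+w-1$. One of the first $w$ bonds of the core carries at most $(u_a-u_b)/w$. Cutting the core at that bond gives
\begin{equation}\label{bal}
1\le t^*n_w+\frac{u_a-u_b}{w}.
\end{equation}

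We shall use the discrete Cheeger inequality \cite{dod}. In a multigraph, let ${\rm vol}\,U$ be the sum of the degrees in $U$, and $|\partial U|$ the number of edges leaving $U$. If $g\ge0$ and $|\partial U|\ge\chi\,{\rm vol}\,U$ for all subsets $U$ of the support of $g$, then
\begin{equation}\label{ch}
\sum_x\deg(x)g_x^2\le 2\chi^{-2}\sum_e(\nabla_eg)^2 .
\end{equation}

Finally, put $\varphi_c(d)=d\ln(d/c)-d+c$. For $0<\theta\le1$ define $D_\theta>c$ by
\begin{equation}\label{D}
\varphi_c(D_\theta)=\theta\ln N .
\end{equation}
To leading order, $D_\theta$ is the largest number of shortcuts on one node among $N^\theta$ given nodes \cite{bol}. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$.

\section{A hierarchical network}\label{s3}

A \emph{leg} is a stretch of $\ell\ge1$ bonds followed by one shortcut. Start two legs from a node $z$, two more from the far end of each, and so on for $\nu$ generations, without creating a cycle. Split a unit force equally at every branching; this is the usual test flow on a tree \cite{lp}. A spring $e$ in generation $j$ then carries $\omega_e=2^{-j}$, and the tree has the compliance
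\begin{equation}\label{rho}
\rho=\sum_e\frac{\omega_e^2}{k_e}=\sum_{j=1}^{\nu}4^{-j}\sum_{\text{legs in generation }j}(\ell+1/\kappa).
\end{equation}

Fix a constant $C_1$. A \emph{branch} at $x$ is a shortcut $(x,z)$ followed by such a tree with $\rho\le C_1$. If $g\ge0$ is nonzero on at most $2^{\nu-1}$ nodes, then its energy on the branch satisfies
\begin{equation}\label{br}
\E_{\rm branch}(g)\ge\gamma g_x^2,\qquad \gamma=\frac1{4(C_1+1/\kappa)} .
\end{equation}
To see this, replace $g$ by $\min(g,g_x)$, which does not raise the energy. At least half of the $2^\nu$ leaves have $g=0$. With $\omega=1$ on $(x,z)$,
\[
\frac{g_x}2\le g_x-2^{-\nu}\sum_{\rm leaves}g=\sum_e\omega_e\nabla_eg\le\big[(C_1+1/\kappa)\,\E_{\rm branch}(g)\big]^{1/2}.
\]

Next consider a \emph{hub}: a node $x$ with shortcuts to $z_1,\dots,z_m$, where each $z_j$ has $B$ branches and no spring is used twice. For the same functions $g$,
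\begin{equation}\label{hub}
\E(g)\ge\sum_{j=1}^m\big[\kappa(g_x-g_{z_j})^2+B\gamma g_{z_j}^2\big]\ge\frac{m\,g_x^2}{1/\kappa+1/(B\gamma)} .
\end{equation}
For large $B$ the hub is thus almost as stiff as $m$ shortcuts attached to a wall.

\section{Random small-world networks}\label{s4}

\noindent\textbf{Theorem.} \emph{Fix $0<k'\le k$ and $c_0>0$, and let $c_0\le pN\le\ln^2N$. For all fixed $\epsilon>0$ and $0<\theta<1$, w.h.p.}
\begin{align}
R(F)&\le N^\theta &&\text{for } F\le(1-\epsilon)k'\delta_cD_\theta,\label{T1}\\
R(F)&\ge N^\theta &&\text{for } F\ge(1+\epsilon)k'\delta_cD_\theta,\label{T2}\\
R(F)&\ge(1-\epsilon)N &&\text{for } F\ge(1+\epsilon)k'\delta_cD_1.\label{T3}
\end{align}
\emph{In particular, $F_c/(k'\delta_cD_1)\to1$ in probability.}

\medskip
The last statement follows because the convexity of $\varphi_c$ gives $D_\theta\ge\theta D_1$.

For the proof, fix $\epsilon<1/10$ and a failure probability $\delta>0$. Constants may depend on $\epsilon,\delta,\kappa$ and $c_0$, and $N$ is large. We establish the bounds with probability $1-\delta-o(1)$, with $\epsilon$ multiplied by absolute constants. This suffices, since $\epsilon$ and $\delta$ are arbitrary.

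\subsection{The intact network}\label{s41}

Put
\[
L=\lceil\lambda^{100}\rceil,\quad \nu=\lceil\log_2(2L)\rceil,\quad n=\lceil\lambda^{0.7}\rceil,\quad \tau=\lambda^{-20},\quad M=\lceil12/\epsilon\rceil .
\]
Divide the chain into \emph{blocks} of $L$ nodes, the last one possibly shorter. Group the blocks into $M$ intervals of length $(1+o(1))N/M$, called \emph{sectors}.

Let $\Gamma$ be the multigraph whose vertices are the blocks. It has one chain edge between consecutive blocks and one edge, possibly a loop, for each shortcut. A cycle of $\Gamma$ is \emph{short} if it has at most $2n+1$ edges. Let $Z$ be the set of nodes whose block lies on a short cycle or is a chain neighbor of such a block. The \emph{ball} of a block is the subgraph of $\Gamma$ induced within distance $4n$ of it.

\medskip\noindent\textbf{Lemma 1.} \emph{The following hold w.h.p.}

(a) \emph{Every node has at most $\lambda^3$ shortcuts.}

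(b) \emph{Any $j\le N^{1/20}$ blocks span at most $5j/4$ edges of $\Gamma$, and every ball contains at most one cycle.}

(c) \emph{$|Z|\le N^{1/100}$. For fixed $\theta<1$, the blocks meeting the first or last $N^\theta$ nodes have balls without cycles.}

(d) \emph{Split any interval of at least $\epsilon N/2$ nodes into two sets, the smaller of which has $s\ge N^{1/20}$ nodes. Then the two sets are joined by at least $s/\lambda^2$ bonds or by at least $s/\lambda$ shortcuts.}

\medskip\noindent\emph{Proof.} Part (a) is the Chernoff bound. The other parts are first moment estimates, of the type used in Refs.~\cite{dur,al}.

A set of $j$ blocks forming $r$ intervals spans $j-r$ chain edges, and there are at most $2^jN^r$ such sets. The expected number of sets of $j$ blocks spanning at least $j+q$ edges is therefore at most
\begin{equation}\label{count}
\sum_{r=1}^j2^jN^r(j^2L^2p)^{r+q}\le j2^j(j^2L^2c)^{j+q}N^{-q}.
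\end{equation}
For $j\le N^{1/20}$ and $q=\lfloor j/4\rfloor+1$ we have $j+q\le5q$. The bound is then at most $N^{-q/3}$, and its sum over $j$ tends to zero. If a ball has two cycles, a breadth-first tree yields $j\le16n+1$ blocks spanning at least $j+1$ edges. With $q=1$ the bound is $N^{-1+o(1)}$, because $n\ln\lambda=o(\lambda)$. This proves (b).

If the ball of a given block has a cycle, this block belongs to a set of $j\le8n+1$ blocks spanning at least $j$ edges. Use Eq.~(\ref{count}) with $q=0$ and with one factor $N$ replaced by $j$. We obtain
\begin{equation}\label{cyc}
{\rm Prob}(\text{the ball of a given block has a cycle})\le N^{-1+o(1)} .
\end{equation}
Markov's inequality now gives (c).

In (d), for each $s$ there are at most $N^{3+s/\lambda^2}=e^{o(s)}$ splittings crossed by fewer than $s/\lambda^2$ bonds. For each of them, the number of crossing shortcuts is binomial with mean at least $c_0\epsilon s/5$. It is below $s/\lambda$ with probability at most $e^{-c_0\epsilon s/40}$. A union bound completes the proof. $\square$

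\medskip
A node $z$ of a sector $Q$ is \emph{good} if it is the root of a tree as in section \ref{s3} which lies in $Q$, has $\rho\le C_1$, and has $\ell\le\lambda^2$ in every leg. A node $x\notin Q$ is a \emph{$Q$-anchor} if it has at least $B$ shortcuts to good nodes of $Q$. For each $Q$-anchor we select $B$ of the resulting branches. These notions always refer to the intact network. Once $C_1$ is chosen, we fix $B$ so large that
\begin{equation}\label{beta}
\beta:=\frac{2}{(B-2)\gamma}\le\epsilon .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{There are constants $C_1,C_2$ such that the following hold with probability at least $1-\delta-o(1)$.}

(a) \emph{In every sector at least half of the nodes are good.}

(b) \emph{For every sector $Q$, each interval of $W_0=\lceil2C_2\lambda/c\rceil$ nodes disjoint from $Q$ contains a $Q$-anchor.}

(c) \emph{Every $Q$-anchor $x$ has at least $B-2$ branches which, apart from $x$ itself, are mutually disjoint and avoid $Z$.}

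\medskip\noindent\emph{Proof.} Starting at $z\in Q$, walk to the left and to the right until the next node that has a shortcut inside $Q$. Cross one such shortcut, and repeat from each landing node for $\nu$ generations. Abandon the construction in any of three cases: a walk exceeds $\lambda^2$ steps; $z$ or a landing node is within $\lambda^2$ of an end of $Q$; or a landing node is within $2\lambda^2$ of a node visited before.

Each newly examined node has at least $|Q|/2$ unexamined pairs in $Q$. Given the past, it has a shortcut inside $Q$ with probability at least $q_0=1-e^{-c_0/(3M)}$. The lengths of the walks are therefore dominated by geometric variables of mean $1/q_0$.

Only $\lambda^{O(1)}$ nodes are examined. Hence the first two cases have probability $o(1)$, unless $z$ itself is near an end of $Q$. The third case produces a cycle in the ball of the block of $z$, so it has probability $o(1)$ by Eq.~(\ref{cyc}). By Eq.~(\ref{rho}), the contribution of completed trees to the mean of $\rho$ is at most $1/q_0+1/\kappa$. The expected fraction of nodes of $Q$ that are not good is thus at most $(1/q_0+1/\kappa)/C_1+o(1)$. Markov's inequality gives (a) for large $C_1$.

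Now condition on the shortcuts inside $Q$, with half of its nodes good. The numbers of shortcuts from the nodes $x\notin Q$ to good nodes are independent binomials with mean at least $c/(3M)$. For a suitable $C_2$ and all $c\ge c_0$,
\begin{equation}\label{anch}
{\rm Prob}(x\text{ is not a $Q$-anchor})\le e^{-c/C_2}.
\end{equation}
A given interval in (b) fails with probability at most $N^{-2}$, and (b) follows.

For (c), let $X$ be the block of $x$. Apart from $x$, its branches lie in $Q$, so they avoid $X$. They stay within distance $2\nu+1$ of $X$ in $\Gamma$. If a branch meets $Z$, the short cycle responsible lies in the ball of $X$.

Delete $X$ from its ball. By Lemma 1(b) the ball has at most one cycle. At most one of the resulting components contains blocks of this cycle, and it was joined to $X$ by at most two edges. Every other component was joined to $X$ by exactly one edge. Discard the at most two branches in the exceptional component. The remaining branches lie in distinct components, each joined to $X$ only by a shortcut. Such a component contains neither a block of the cycle nor a chain neighbor of one. $\square$

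\subsection{The damaged network}\label{s42}

From now on we assume the conclusions of Lemmas 1 and 2. This subsection is deterministic. Put
\begin{equation}\label{W}
W=W_0+\lceil4/\kappa\rceil+2=O(1+\lambda/c).
\end{equation}
The core is \emph{long} if it has at least $\epsilon N/2$ nodes. Its \emph{bulk} is the open interval $(a+W,b-W)$. A sector is \emph{inner} if it lies in $(a+L,b-L)$; a long core has at least three inner sectors. An \emph{anchor} is a $Q$-anchor for some inner sector $Q$.

\medskip\noindent\textbf{Proposition.} \emph{Up to and including the first state whose core is not long, the cores are nested and all other segments have length at most $N^{1/20}$. In every state before that one:}

(i) \emph{Each torn shortcut with both ends in the core has an end which either lies outside the bulk, or is a node of $Z$ that is not an anchor.}

(ii) \emph{The distance from $a$ to $b$ is at most $\lambda^8$, and $t^*\ge\lambda^{-16}$. After adding a constant to $u$, fewer than $L$ nodes of the core have $|u|>\tau$.}

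(iii) \emph{With this normalization, $|u|\le6Wt^*$ on the core, and $|u|\le2\tau+\beta t^*$ at every anchor in the bulk.}

\medskip\noindent\emph{Proof.} We use induction on the number of tears. Assuming (i), we prove (ii) and (iii) in steps 1--3. In steps 4 and 5 we show that (i) survives the next tear.

By (i), the $B-2$ branches of Lemma 2(c) are intact for every anchor in the bulk. By Lemma 2(b), the points $a$, $b$ and the anchors in the bulk divide the core into intervals of length at most
\[
G=W+W_0\le2W .
\]
Also, the number of torn shortcuts with both ends in the core is at most
\begin{equation}\label{torn}
\lambda^3(2W+2+|Z|)\le N^{1/50}.
\end{equation}

\emph{Step 1: expansion.} Let $\K$ be the multigraph on the ends of the surviving shortcuts of the core. Its edges are these shortcuts and the stretches of chain between consecutive vertices. A stretch of $\ell\le G$ bonds acts as a spring of constant $1/\ell$, and $u$ is linear on it. All spring constants in $\K$ lie between $1/(C\lambda)$ and $1$, for a constant $C$. The nodes $a$ and $b$ are vertices, and every other vertex has degree at least three.

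Let $U$ be a set of at most $N^{1/20}$ vertices, meeting $j$ blocks. At most $|U|-j$ of the stretches joining two vertices of $U$ lie inside single blocks. All other edges spanned by $U$ correspond to distinct edges of $\Gamma$. By Lemma 1(b), $U$ spans at most $5|U|/4$ edges. Therefore
\begin{equation}\label{small}
|\partial U|\ge{\rm vol}\,U-\tfrac52|U|\ge\tfrac16\,{\rm vol}\,U\qquad\text{if }a,b\notin U .
\end{equation}
If $U$ may contain $a$ or $b$, we still have $|\partial U|\ge\max(1,|U|/2-2)\ge|U|/6$.

Now let $U$ be larger, but contain at most half of the vertices. Assign each remaining node of the core to the nearest vertex on its left. Lemma 1(d) and Eq.~(\ref{torn}) give $|\partial U|\ge|U|/\lambda^2$. Thus all sets with at most half of the vertices have $|\partial U|\ge\chi\,{\rm vol}\,U$, with $\chi=\lambda^{-5}/2$. Growing neighborhoods from $a$ and $b$ shows that they are $O(\lambda^6)$ edges apart in $\K$. Their distance in the network is therefore at most $\lambda^8$.

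Normalize $u$ to have median zero on $\K$. Applying Eq.~(\ref{ch}) to its positive and negative parts gives $\sum_\K\deg(x)u_x^2\le\lambda^{12}\E(u)$. Since $\E(u)=u_a-u_b\le(2\sum_\K u_x^2)^{1/2}$, we get
\begin{equation}\label{crude}
u_a-u_b\le2\lambda^{12},\qquad\sum_\K\deg(x)u_x^2\le2\lambda^{24}.
\end{equation}
Equation (\ref{bal}) with $w=\lceil4\lambda^{12}\rceil$ gives $t^*\ge\lambda^{-16}$. At most $2\lambda^{64}$ vertices have $|u|>\tau$. By linearity on the stretches, at most $\lambda^{66}<L$ nodes do. This proves (ii).

\emph{Step 2: the displaced region has at most one cycle.} Let
\[
A=\{x\in[a,b]:u_x>2\tau\},
\]
regarded as a subnetwork with all surviving springs between its nodes. Everything we prove about $A$ holds by reflection for $\{u<-2\tau\}$. We may assume that $A$ is not empty. By the maximum principle it is connected and contains $a$. It does not contain $b$.

We use a decay estimate of Agmon type \cite{ag}. Let $g=(u-\tau)_+$ on $\K$, which is subharmonic except at $a$. For any $\psi$ with $\psi_a=0$,
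\begin{align}
\E(\psi g)&=\E(\psi^2g,g)+\sum_{e=(x,y)}k_eg_xg_y(\psi_x-\psi_y)^2\nonumber\\
&\le\sum_{e=(x,y)}k_eg_xg_y(\psi_x-\psi_y)^2 .\label{cac}
\end{align}
Let $\mu(r)$ be the sum of $\deg(x)g_x^2$ over vertices at distance at least $r$ from $a$ in $\K$. Take $\psi=0$ up to distance $r$, and let it increase linearly to $1$ at distance $r+\ell$.

The support of $\psi g$ has fewer than $L$ vertices and avoids $a$ and $b$. Equations (\ref{ch}), (\ref{small}) and (\ref{cac}) therefore give
\[
\mu(r+\ell)\le72C\lambda\,\E(\psi g)\le36C\lambda\,\ell^{-2}\mu(r).
\]
For $\ell=\lceil\lambda^{0.6}\rceil$ this is at most $\mu(r)/2$. Starting from Eq.~(\ref{crude}) and iterating about $\lambda^{0.1}$ times, we get $\mu(n-1)<\tau^2$.

Each edge of $\K$ moves by at most one step in $\Gamma$. Hence $A$ lies within distance $n$ of the block of $a$. A union of cycles of the network is determined by its shortcuts, so the cycle space of $A$ injects into that of this neighborhood in $\Gamma$. By Lemma 1(b), \emph{$A$ has at most one cycle}. If it has one, the shortcuts of this cycle lie on a short cycle of $\Gamma$.

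Call a maximal interval of nodes in $A$ a \emph{run}. A run which meets the cycle contains an end of one of its shortcuts, and it has fewer than $L$ nodes. Consequently \emph{every run that meets the cycle lies in $Z$}.

\emph{Step 3: the front is narrow.} Let $x_0\ge a$ be the first node for which $x_0+1\notin A$ or $u_{x_0}-u_{x_0+1}<t^*$. Put $T=[a,x_0]$. Then $T\subset A$, and
\begin{equation}\label{drop}
t^*(x_0-a)\le u_a-u_{x_0}.
\end{equation}
Let $P$ be a component of $A\setminus T$. By step 2 it is attached to $T$ by at most two springs. Each of them brings a tension at most $t^*$ into $P$, whether it is a shortcut or the bond $(x_0,x_0+1)$. All other springs leaving $P$ end outside $A$.

For $z\in P$ and $2\tau\le s<u_z$, put $g=(\min(u,u_z)-s)_+$ on $P$ and $g=0$ elsewhere. Sum Eq.~(\ref{trunc}) over all springs except the attaching ones, and use force balance in $P$. Writing $\E'$ for the energy of these springs, we get
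\begin{equation}\label{comp}
\E'(g)\le2t^*g_z .
\end{equation}
If $s=u_{x_0}$, then Eq.~(\ref{trunc}) also holds on the bond $(x_0,x_0+1)$. In that case we include this bond in $\E'$, and Eq.~(\ref{comp}) remains true.

First let $z$ be an anchor in the bulk, and take $s=2\tau$. Its intact branches have no node in $T$, since $|T|<L$. Equations (\ref{br}) and (\ref{comp}) give $(B-2)\gamma g_z^2\le2t^*g_z$. Hence
\begin{equation}\label{ua}
u_z\le2\tau+\beta t^*\qquad\text{for every anchor $z\notin T$ in the bulk.}
\end{equation}

Now take any $z\in P$, and suppose that $g_z>\beta t^*$. Walk to the right until reaching a node outside $A$ or an anchor in the bulk. Walk to the left until reaching such a node or $x_0$. The two walks have total length at most $G$, and $g\le\beta t^*$ at both stopping points.

For $s=2\tau$ we use only the right walk, which gives $\E'(g)\ge(g_z-\beta t^*)^2/G$. For $s=u_{x_0}$ we may use both walks, which gives $\E'(g)\ge4(g_z-\beta t^*)^2/G$. Inserting these in Eq.~(\ref{comp}), we find
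\begin{equation}\label{two}
u_z\le2\tau+t^*(2G+1),\qquad u_z\le u_{x_0}+t^*(G/2+1).
\end{equation}
These bounds are trivial in the cases we have excluded, so they hold for all $z\notin T$ in the core.

Some $z\notin T$ satisfies
\begin{equation}\label{first}
u_a\le u_z+2t^*/\kappa .
\end{equation}
Indeed, $a$ has a surviving shortcut $(a,z_1)$ in the core. If $z_1\notin T$, take $z=z_1$. Otherwise, since $z_1$ is not a hinge, there is a surviving shortcut $(x,z)$ with $a\le x<z_1<z$. Here $z\notin T$, or $A$ would have two cycles. As $u$ decreases along $T$, we have $u_x\ge u_{z_1}\ge u_a-t^*/\kappa$, and Eq.~(\ref{first}) follows.

Combining Eqs.~(\ref{W}), (\ref{drop}), (\ref{two}) and (\ref{first}) gives
\begin{equation}\label{narrow}
x_0-a\le2/\kappa+G/2+1\le W,\qquad u_a\le6Wt^* .
\end{equation}
In particular $T$ does not meet the bulk. Together with Eq.~(\ref{ua}) and reflection, this proves (iii).

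\emph{Step 4: the next tear.} A tear outside the core does not affect the core. Suppose that $e^*=(y,y')$ tears inside it, with $u_y-u_{y'}=t^*/\kappa\ge t^*$. By reflection we may assume $u_y\ge t^*/2$, so that $y\in A$. If $y$ is outside the bulk, then $e^*$ is of the type allowed in (i). Let $y$ be in the bulk. By (iii) it is not an anchor, and it remains to show that $y\in Z$.

Suppose not. By step 2, the run containing $y$ meets no cycle of $A$. We choose a spring $e_0$ of $A$ as follows. If this run contains $a$, let $e_0$ be the bond $(x_0,x_0+1)$. Otherwise, let $e_0$ be the shortcut by which a simple path in $A$ from $y$ to $a$ first leaves the run. In both cases, removing $e_0$ disconnects $A$ and separates $y$ from $a$.

Let $V$ be the set of nodes on the side of $y$ with $u\ge u_y$. The net tension entering $V$ is zero. Only $e_0$ can bring tension in, and it brings at most $t^*$. Every other spring leaving $V$ ends at a node with strictly smaller $u$. Now $e^*$ takes $t^*$ out of $V$, and the bond to the right of the last node of $V$ takes out a further positive amount. This is a contradiction, so $y\in Z$.

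\emph{Step 5: the new core.} After the tear, (i) and Eq.~(\ref{torn}) still hold for the old interval $[a,b]$. Let $x$ be at distance at least $N^{1/20}$ from both $a$ and $b$. By Lemma 1(d), at least $N^{1/20}/\lambda$ shortcuts of the intact network join $[a,x]$ to $[x+1,b]$. At most $N^{1/50}$ of them are torn and at most $\lambda^3$ end at $x$. Hence $x$ is not a hinge.

The new core is therefore contained in the old one, and the segments split off have length at most $N^{1/20}$. The bulk and the set of anchors can only shrink, so (i) holds for the new core. The same argument applied to $[1,N]$ starts the induction, in a state where (i) is vacuous. $\square$

\subsection{The case of large force}\label{s43}

We prove Eqs.~(\ref{T2}) and (\ref{T3}), allowing $0<\theta\le1$. By Eq.~(\ref{bal}) and part (iii) of the Proposition, a state with a long core has strength
\begin{equation}\label{up}
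\sigma\le\kappa/t^*\le\kappa\,(n_w+12W/w).
\end{equation}
Choose $w=\lceil(\ln\lambda)^2/c\rceil$. Then $W/w=O(\lambda/(\ln\lambda)^2)$. Since $D_\theta\ge(1-o(1))\theta\lambda/\ln\lambda$, we have $W/w=o(D_\theta)$.

The number of shortcuts touching a given window of $w$ nodes is binomial with mean at most $wc$. It exceeds $d\ge wc$ with probability at most $e^{-\varphi_{wc}(d)}$. Take $d=(1+\epsilon)D_\theta$.

If $c\ge(\ln\lambda)^2$, then $w=1$, and convexity gives $\varphi_c(d)\ge(1+\epsilon)\theta\lambda$. If $c<(\ln\lambda)^2$, then $c_0\le wc\le2(\ln\lambda)^2$ and $D_\theta\sim\theta\lambda/\ln\lambda$. This gives $\varphi_{wc}(d)=(1+\epsilon+o(1))\theta\lambda$. In both cases, w.h.p.\ every window starting among the first $2N^\theta$ nodes is touched by at most $d$ shortcuts.

Thus $\sigma\le(1+2\epsilon)\kappa D_\theta$ as long as the core is long and $a\le2N^\theta$. Under any larger force, the process reaches a state in which one of these two conditions fails. Consider the first such state.

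Outside its core, all surviving shortcuts have length at most $N^{1/20}$. The expected total length of such shortcuts starting among $j$ given nodes is at most $jpN^{1/10}=o(j)$. We use this for the first $2N^\theta$ nodes and for the whole chain. If $a>2N^\theta$, then w.h.p.\ $R\ge(2-o(1))N^\theta$. If the core is not long, then w.h.p.\ $R\ge(1-\epsilon/2-o(1))N$. For $\theta=1$ only the second case can occur. Since $R$ never decreases, Eqs.~(\ref{T2}) and (\ref{T3}) follow.

\subsection{The case of small force}\label{s44}

We prove Eq.~(\ref{T1}) by finding a hub near each end. Fix $\theta<1$ and a sector $Q$ in the middle of the chain. Let $Y$ be the set of $Q$-anchors outside the first and last sectors. By Eq.~(\ref{anch}) and independence, w.h.p.
\[
|Y|\ge(1-4/M)(1-e^{-c/C_2})N .
\]
The set $Y$ does not depend on shortcuts touching the first or last sector. Given $Y$, the nodes of these two sectors therefore have independent binomial numbers of shortcuts to $Y$, with mean $p|Y|$.

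Put $m=\lceil(1-\epsilon)D_\theta\rceil$. By passing to subsequences, we may assume that $c$ is bounded or that $c\to\infty$. In the first case $p|Y|\ge c'$ for a constant $c'>0$, and $\varphi_{c'}(m)\sim m\ln\lambda$. In the second case $p|Y|\ge c'=(1-\epsilon)c$, and we use $\varphi_{(1-\epsilon)c}((1-\epsilon)d)=(1-\epsilon)\varphi_c(d)$. In both cases $\varphi_{c'}(m)=(1-\epsilon+o(1))\theta\lambda$. By Stirling's formula, a node has at least $m$ shortcuts to $Y$ with probability at least
\[
e^{-\varphi_{c'}(m)-O(\ln\lambda)}=N^{-(1-\epsilon)\theta+o(1)} .
\]
Hence w.h.p.\ there is such a node among the first $N^\theta/3$ nodes, and another among the last $N^\theta/3$.

Select $m$ shortcuts to $Y$ at each of these two nodes. By Lemma 1(c) their balls have no cycles. With the branches of its $m$ anchors, each node thus forms a hub as in section \ref{s3}, and this hub avoids $Z$.

As long as the $2m$ selected shortcuts survive, they lie in the core, because they are longer than $N^{1/20}$. The core then contains both nodes, and $Q$ is inner. The far ends of the selected shortcuts are anchors in the bulk, and by (i) all their branches are intact. By (ii),
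\begin{equation}\label{Rsmall}
R\le\tfrac23N^\theta+\lambda^8\le N^\theta .
\end{equation}

Consider the state in which a selected shortcut $(x,z)$ is about to tear for the first time, with $x$ the center of the hub and $z\in Y$. If $u_x>2\tau$, put $g=(\min(u,u_x)-2\tau)_+$. This function is nonzero on fewer than $L$ nodes. Equation (\ref{trunc}) gives $\E(g)\le\E(g,u)=g_x$. Comparing with Eq.~(\ref{hub}), and treating $u_x<-2\tau$ by reflection, we obtain
\[
|u_x|\le2\tau+\frac{1/\kappa+\beta}{m}.
\]
By (iii), $|u_z|\le2\tau+\beta t^*$. The shortcut $(x,z)$ is the most extended one, so
\[
\frac{t^*}{\kappa}=|u_x-u_z|\le4\tau+\beta t^*+\frac{1/\kappa+\beta}{m}.
\]
Since $\tau\le\lambda^{-4}t^*$, the strength of this state is
\[
\sigma=\frac{\kappa}{t^*}\ge\frac{1-\beta-4\lambda^{-4}}{1+\beta}\,\kappa m\ge(1-4\epsilon)\kappa D_\theta .
\]
For $F\le(1-4\epsilon)\kappa D_\theta$ the process stops at or before this state, and Eq.~(\ref{Rsmall}) applies. This proves Eq.~(\ref{T1}) and completes the proof of the theorem. $\square$

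\section{Conclusions}\label{s5}

The critical force of a large small-world spring network is, to leading order, $k'\delta_c$ times the largest number of shortcuts on a node. The constant $k$ of the chain drops out. Solving Eq.~(\ref{D}) gives the three regimes of table \ref{tab}. The last column follows by comparing Eqs.~(\ref{T1}) and (\ref{T2}) as $\theta$ varies.

At any fixed $pN>0$ we have
\begin{equation}
F_c\sim k'\delta_c\frac{\ln N}{\ln\ln N},\qquad R=N^{F/F_c+o(1)}\quad(0<F/F_c<1).
\end{equation}
The scaling form (\ref{old}) therefore fails for large networks. The correct one is
\begin{equation}\label{new}
F_c\sim k'\delta_c\ln N\;H\!\left(\frac{pN}{\ln N}\right),\qquad H\ln\frac Hs-H+s=1,\quad H(s)>s .
\end{equation}
The average number of shortcuts controls $F_c$ only when $pN\gg\ln N$, where we recover the linear law of Ref.~\cite{rv}. The growth at fixed $pN$ is very slow, so it would be hard to detect by comparing $N=50$ with $N=100$.

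On the scale $N$, the change of CEED is sharp for every fixed $k'>0$. This agrees with the expectation of Ref.~\cite{rv} that the continuous region shrinks to the line $k'=0$. When $pN=O(\ln N)$, however, the network passes through stable states with $R=N^{\theta+o(1)}$ for every $0<\theta<1$ before it unfolds.

Our results are asymptotic, and they assume that the most extended shortcut tears first. They do not cover the simultaneous removal of all overextended shortcuts, or the dilute limit $pN\to0$. The size distribution of individual avalanches also remains open.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $F_c/(k'\delta_c)$ & $\lim\ \ln R/\ln N$ below $F_c$\\
\hline
$c_0\le pN\ll\ln N$ & $\ln N/\ln(\ln N/pN)$ & $F/F_c$\\
\hline
$pN=s\ln N$ & $H(s)\ln N$ & $0$ for $f\le s$;\quad $f\ln(f/s)-f+s$ for $f>s$\\
\hline
$\ln N\ll pN\le\ln^2N$ & $pN$ & $0$\\
\hline
\end{tabular}
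\caption{Leading behavior of the critical force and of CEED at a fixed ratio $F/F_c<1$. Here $f=F/(k'\delta_c\ln N)$, and $H$ is defined in Eq.~(\ref{new}). At any fixed ratio $F/F_c>1$, $R/N\to1$. All limits are in probability.}\label{tab}
\end{center}
\end{table}

\end{document}
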